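# Limit laws for all subgraph counts in linear preferential attachment graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garavaglia and Stegehuis found the order of magnitude of the expected number of copies of a fixed graph in the linear preferential attachment model. We find the exact constant. We then prove that every directed or undirected subgraph count, divided by its mean, converges almost surely and in all $L^p$ to an explicit limit. Finally, for every connected simple graph we find the order of the variance and the limit law of the standardized count. With degree exponent $\tau$, this law is normal exactly for cycles when $\tau>3$ and for trees with $\ell$ leaves when $\tau\ge2\ell+1$.

## 1. Introduction and results

Fix an integer $m\ge1$ and a real $\delta>-m$. The graph $G_2$ has vertices $1,2$ and $m$ edges $2\to1$. To obtain $G_{t+1}$, add the vertex $t+1$ and then, one at a time, $m$ edges out of it. Each edge picks its head $x\le t$ with probability proportional to the current degree of $x$ plus $\delta$. Let $G_\infty=\bigcup_tG_t$, and put
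$$\theta=2m+\delta,\qquad \tau=3+\frac\delta m,\qquad \gamma=\frac m\theta=\frac1{\tau-1},\qquad \chi=1-\gamma,\qquad w_x(t)=\deg_{G_t}(x)+\delta .$$
Let $N_t(H)$ be the number of copies of $H$ in $G_t$, with parallel edges distinguished.

### 1.1 Previous results

Garavaglia and Stegehuis [9] determined $\mathbb EN_t(H)$ up to constant factors for every $H$, also when the order of arrival of the vertices is prescribed. They treated exact constants only for the triangle, following Bollobás and Riordan [3] and Eggemann and Noble [6]. They asked for the constants and limit distributions in general, and about induced subgraphs.

Dey and Terlov [5] recently found the limit distribution of the triangle count, with rates of convergence. It is normal for $\delta>0$ and is an explicit random series for $\delta\le0$. They leave longer cycles and larger cliques as open questions.

The local limit of Berger, Borgs, Chayes and Saberi [1] gives laws of large numbers for frequencies of fixed neighbourhoods. For $m=1$, sums of powers of the degrees, and hence stars, are studied in [7, 8]. Subgraph counts under uniform attachment are studied in [2].

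### 1.2 Patterns

Write $x^{\overline j}$ and $x^{\underline j}$ for rising and falling factorials. A *pattern* $F$ consists of:

- a finite acyclic directed multigraph $(V,E)$;
- an integer number $b_v\ge0$ of *stubs* at each vertex;
- a partial order on $V$ in which $y\prec x$ whenever $x\to y$ is an edge.

The pattern is *free* if the order is the one generated by the edges. It is *attainable* if all out-degrees are at most $m$. An *embedding* into $G_t$ maps vertices and edges injectively, respects heads and tails, and is increasing for $\prec$. Define
$$X_F(t)=\sum_{\phi:F\hookrightarrow G_t}\ \prod_{v\in V}w_{\phi(v)}(t)^{\overline{b_v}} .$$
Up to automorphism factors, patterns without stubs count the ordered subgraphs of [9] when $\prec$ is total, and directed subgraphs when $F$ is free.

An *ideal* is a down-closed set $S\subseteq V$. Let $F_S$ be the pattern on $S$ in which every edge entering $S$ is replaced by a stub at its head. Let $b^S_v$ be its stub numbers, $q(S)$ their sum, and $e(S)$ the number of edges inside $S$. For maximal $v$, write $F-v=F_{V\setminus\{v\}}$.

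Let $d_v^+$ be the out-degree of $v$, and let $d_v^-$ be its in-degree plus $b_v$. Put
$$a_v=1-\gamma d_v^--\chi d_v^+,\qquad \kappa_v=m^{\underline{d_v^+}}\,(m+\delta)^{\overline{d_v^-}}\,\theta^{-d_v^+}.$$
These numbers are the same in $F$ and in $F_S$. We have
$$a(S):=\sum_{v\in S}a_v=|S|-e(S)-\gamma q(S),\tag{1}$$
$$|V|-|E|-a(S)=|V\setminus S|-e(V\setminus S)-\chi\, e(V\setminus S,S)+\gamma\sum_{v\in S}b_v,\tag{2}$$
where $e(V\setminus S,S)$ counts the edges entering $S$.

Let $a_*\le0$ be the minimum of $a$ over ideals, and call the minimizers *optimal*. Since $a$ is additive, optimal ideals are closed under union and intersection. So there is a smallest one, the *core* $K$, and a largest one, $K^+$. Let $\nu+1$ be the largest size of a chain of optimal ideals, and set
$$\mu_F(t)=t^{|V|-|E|-a_*}\log^\nu t .$$
For ordered subgraphs this is the scale $t^{k+B(H,\pi)}\log^{r-1}t$ of [9].

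A *route* from $R$ to $S$ is a sequence of ideals $R=S_0\subset\dots\subset S_j=S$ that adds one vertex $v_i$ at step $i$. Define
$$c_F=\frac1{\nu!}\prod_{v\notin K}\kappa_v\ \sum_{\mathcal C}\ \prod_{S\in\mathcal C,\ a(S)>a_*}\frac1{a(S)-a_*},$$
where $\mathcal C$ runs over the routes from $K$ to $V$ that contain $\nu+1$ optimal ideals.

The limits $\zeta_x=\lim_t w_x(t)/t^\gamma$ exist almost surely (see Lemma 4). Put
$$Z_K=\sum_{\phi:F_K\hookrightarrow G_\infty}\ \prod_{v\in K}\zeta_{\phi(v)}^{\,b_v^K},\qquad Z_\emptyset=1 .$$

### 1.3 New results

**Theorem 1 (exact mean).** For every attainable pattern, $0<\mathbb EZ_K<\infty$ and
$$\mathbb EX_F(t)\sim c_F\,\mathbb E[Z_K]\,\mu_F(t).$$
The number $\mathbb EZ_K$ is the explicit convergent series (8).

**Theorem 2 (strong law).** For every free attainable pattern,
$$X_F(t)/\mu_F(t)\longrightarrow c_FZ_K\qquad\text{almost surely and in }L^p\text{ for every }p<\infty .$$
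If $K\neq\emptyset$, then $Z_K$ is an unbounded random variable.

For an undirected simple graph $H$ we have
$$|\mathrm{Aut}\,H|\,N_t(H)=\sum_FX_F(t),\tag{3}$$
summed over the attainable acyclic orientations of $H$, viewed as free patterns. So Theorem 2 also covers $N_t(H)$.

For a tree with $k\ge3$ vertices and $\ell$ leaves, let $B$ be the vertex set of the smallest subtree containing all vertices of degree at least 3. For a path, let $B$ consist of one inner vertex. Put $\sigma=k-\ell-|B|$.

**Theorem 3 (classification).** Let $H$ be a connected simple graph with $k\ge3$ vertices that has an attainable acyclic orientation, and write $N_t=N_t(H)$. Then $(N_t-\mathbb EN_t)/\sqrt{\operatorname{Var}N_t}$ converges in distribution, as follows.

| $H$ | Range | Order of $\operatorname{Var}N_t$ | Limit |
|---|---|---|---|
| cycle | $\tau>3$ | $\log t$ | $N(0,1)$ |
| cycle | $\tau=3$ | $\log^{2k-2}t$ | not normal |
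| tree | $\tau>2\ell+1$ | $t$ | $N(0,1)$ |
| tree | $\tau=2\ell+1$ | $t\log^{2\sigma+1}t$ | $N(0,1)$ |
| tree | $\ell+1\le\tau<2\ell+1$ | $t^{2\ell/(\tau-1)}\log^{2\sigma}t$ | not normal |
| all other cases | | $(\mathbb EN_t)^2$ | not normal |

In the non-normal cases the convergence holds in $L^2$, and the limit is given by Theorem 2 or in §4.5. Moreover, $N_t/\mathbb EN_t\to1$ almost surely in the first five rows, while in the last row its limit is non-constant.

Theorem 1 sharpens the main theorem of [9] in its full generality. Theorems 2 and 3 extend the limit theorems of [5] from the triangle to all graphs, although we do not obtain rates. Section 5 treats cliques and induced subgraphs, and shows that Theorem 2 can fail for ordered subgraphs.

Rising-factorial degree martingales go back to Móri [12]. Summing them over embeddings of decorated trees is an idea of Curien, Duquesne, Kortchemski and Manolescu [4]; see also [11]. The orders of magnitude in Lemma 5 are the computation underlying [9].

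**Conventions.** Positive constants $c,C,\varepsilon$ may depend on $m$, $\delta$, the patterns and the order of a moment. We write $\mathbb E_n$ for conditional expectation given the process up to $G_n$.

We use the martingale central limit theorem in the following form [10, Corollary 3.1]. If the conditional variances in the rows of a martingale difference array have sums tending to 1 in probability, and the fourth moments have sums tending to 0, then the row sums converge in law to $N(0,1)$.

## 2. An exact recursion and the mean

For $t\ge2$, the total weight is $T_t=\sum_xw_x(t)=\theta t-2m$, and each $w_x(t)\ge m+\delta>0$. Let
$$g_q(t)=\prod_{j=0}^{q-1}\frac{\Gamma(t+(j-m)/\theta)}{\Gamma(t+(j-2m)/\theta)}\sim t^{\gamma q},\qquad\text{so that}\qquad \frac{g_q(t+1)}{g_q(t)}=\frac{(T_t+m)^{\overline q}}{T_t^{\overline q}} .$$
Fix an attainable $F$. Write $X_S=X_{F_S}$ and $Y_S(t)=X_S(t)/g_{q(S)}(t)$, with $Y_\emptyset=1$. Let $X_S(t;u)$ and $Y_S(t;u)$ be the contributions of the embeddings with vertex map $u$. For $v$ maximal in $S$, put
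$$\rho_{S,v}(t)=m^{\underline{d_v^+}}(m+\delta)^{\overline{d_v^-}}\ \frac{(T_t+m)^{\overline{q(S)-d_v^-}}}{T_t^{\overline{q(S-v)}}}\ \frac{g_{q(S-v)}(t)}{g_{q(S)}(t+1)} .$$
Since $q(S-v)=q(S)-d_v^-+d_v^+$, we have $\rho_{S,v}(t)\sim\kappa_vt^{a_v-1}$.

**Lemma 4.** Let $t\ge2$ and let $u$ be injective and increasing.

1. If $\max u\le t$, then $\mathbb E_tY_S(t+1;u)=Y_S(t;u)$.
2. If $\max u=u_v=t+1$, then $\mathbb E_tY_S(t+1;u)=\rho_{S,v}(t)\,Y_{S-v}(t;u|_{S-v})$.

*Proof.* The $m$ new edges are draws from a Pólya urn, so they are exchangeable. Prescribe the heads of $d$ specified draws, with $r_x$ of them equal to $x$. We may take them to be the first $d$ draws. The prescription has probability $\prod_xw_x(t)^{\overline{r_x}}/T_t^{\overline d}$.

Since $(w+1)^{\overline b}=w^{\overline b}(1+b/w)$, a further draw at total weight $T$ multiplies the mean of $\prod_xw_x^{\overline{b_x}}$ by $(T+q)/T$, where $q=\sum b_x$. Hence
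$$\mathbb E_t\Big[\mathbf 1_{\{\text{prescription holds}\}}\prod_{x\le t}w_x(t+1)^{\overline{b_x}}\Big]=\frac{(T_t+m)^{\overline q}}{T_t^{\overline{q+d}}}\prod_{x\le t}w_x(t)^{\overline{b_x+r_x}} .$$
Part 1 is the case $d=0$. For part 2 take $d=d_v^+$. There are $m^{\underline d}$ ways to assign the out-edges of $v$ to draws, and $w_{t+1}(t+1)=m+\delta$. ∎

In particular $w_x(t)/g_1(t)$ is a nonnegative martingale, so $\zeta_x$ exists. Iterating the lemma gives, for injective increasing $u:V\to[t]$,
$$\mathbb EX_F(t;u)\le C\,\omega_F(u),\qquad \omega_F(u):=t^{\gamma q(V)}\prod_vu_v^{a_v-1}=\prod_{x\to y}u_x^{-\chi}u_y^{-\gamma}\prod_v(t/u_v)^{\gamma b_v}.\tag{4}$$
If $\min u\ge3$, it also gives $\mathbb EX_F(t;u)\ge c\,\omega_F(u)$. Summing the lemma over $u$ yields
$$\mathbb E_tY_S(t+1)=Y_S(t)+\sum_{v\text{ maximal in }S}\rho_{S,v}(t)Y_{S-v}(t).\tag{5}$$
Consequently, for $2\le n\le t$,
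$$\mathbb E_nY_S(t)=\sum_{R\subseteq S}P_{R,S}(n,t)Y_R(n),\tag{6}$$
where $R$ runs over ideals, $P_{S,S}=1$, and
$$P_{R,S}(n,t)=\sum_{\text{routes from }R\text{ to }S}\ \ \sum_{n\le n_1<\dots<n_j<t}\ \prod_{i=1}^j\rho_{S_i,v_i}(n_i).\tag{7}$$

**Lemma 5.** Let $\rho_1,\dots,\rho_j$ be positive sequences with $\rho_i(n)\sim\kappa_in^{a_i-1}$ and $\kappa_i>0$. Put $A_s=a_1+\dots+a_s$ for $0\le s\le j$. Suppose the minimum $A_*$ of the $A_s$ is attained $\nu+1$ times, first at $s_*$. Let $J(n,t)=\sum_{n\le n_1<\dots<n_j<t}\prod_i\rho_i(n_i)$.

(a) For fixed $n$, the sum $z=\sum_{n\le n_1<\dots<n_{s_*}}\prod_{i\le s_*}\rho_i(n_i)$ is finite (it equals 1 if $s_*=0$), and
$$J(n,t)\sim \frac{z}{\nu!}\prod_{i>s_*}\kappa_i\prod_{s>s_*,\,A_s>A_*}\frac1{A_s-A_*}\cdot t^{A_j-A_*}\log^\nu t .$$

(b) For $n\le t$ we have $J(n,t)\le Cn^{A_j}(t/n)^{A_j-A_*}\log^\nu(et/n)$. The reverse inequality holds, with another constant, for $t\ge4^jn$.

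*Proof.* Use induction on $j$; the case $j=0$ is trivial. Let primes refer to the first $j-1$ sequences, and put $\lambda=A_j-A_*'$. Then $J(n,t)=\sum_{n\le x<t}\rho_j(x)J'(n,x)$. The summand is asymptotic to $\kappa_jx^{\lambda-1}\log^{\nu'}x$ times the constant in (a) for $J'$. There are three cases.

- If $\lambda>0$, the minimizers are unchanged, and $\sum_{x<t}x^{\lambda-1}\log^{\nu'}x\sim\lambda^{-1}t^\lambda\log^{\nu'}t$.
- If $\lambda=0$, there is one more minimizer, and this sum is asymptotic to $(\nu'+1)^{-1}\log^{\nu'+1}t$.
- If $\lambda<0$, then $j$ is the only minimizer, and the sum converges.

This proves (a). For (b), the summand is at most $Cn^{A_j-1}(x/n)^{\lambda-1}\log^{\nu'}(ex/n)$, with a matching lower bound for $x\ge4^{j-1}n$. Comparing with $n^{A_j}\int y^{\lambda-1}\log^{\nu'}(ey)\,dy$ in the same three cases gives both bounds. ∎

**Proof of Theorem 1.** Apply (6) with $n=2$, noting that $Y_R(2)$ is deterministic. By Lemma 5(a), the dominant routes are those containing $\nu+1$ optimal ideals. Such a route has $K$ as its first optimal ideal, since otherwise $K$ would lengthen the chain. So it consists of an arbitrary route to $K$ followed by a route counted in $c_F$. Therefore $\mathbb EY_V(t)\sim c_Fz_Kt^{a(V)-a_*}\log^\nu t$, where
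$$z_K=\sum_{R\subseteq K}Y_R(2)\,P_{R,K}(2,\infty)=\lim_t\mathbb EY_K(t)\in(0,\infty).\tag{8}$$
Multiplying by $g_{q(V)}(t)$ and using (1) gives $\mathbb EX_F\sim c_Fz_K\mu_F$.

It remains to show that $z_K=\mathbb EZ_K$. For each $u$, the process $Y_K(t;u)$ is zero before time $\max u$ and a martingale from time $\max(2,\max u)$ on. It is bounded in $L^2$, because
$$X_K(t;u)^2\le C\prod_vw_{u_v}(t)^{\overline{2b_v^K}},$$
and the right side has mean $O(t^{2\gamma q(K)})$ by Lemma 4. So $Y_K(t;u)$ converges in $L^1$ to the part of $Z_K$ with vertex map $u$. The means of these martingales sum to $z_K$. By dominated convergence over $u$, we get $\mathbb EZ_K=z_K$ and $Y_K(t)\to Z_K$ in $L^1$. ∎

By (5), $Y_K$ is a submartingale. Hence
$$Y_K(t)\to Z_K\ \text{ almost surely},\qquad \mathbb E_tZ_K\ge Y_K(t).\tag{9}$$

## 3. The strong law

All patterns in §§3–4 are free. For a maximal vertex $v$, let $D_{F,v}(t)$ be the part of $X_F(t)$ coming from embeddings with $v\mapsto t$. For an ideal $R$, let
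$$\Sigma_F(R)=t^{\gamma q(V)}\sum_u\prod_{v\notin R}u_v^{a_v-1},$$
summed over injective increasing maps $u:V\setminus R\to[t]$.

Let $a_R$ be the minimum of $a$ over ideals containing $R$, and let $\nu_R+1$ be the largest size of a chain of such minimizers. Lemma 5(b) gives
$$\Sigma_F(R)\le Ct^{|V|-|E|-a_R}\log^{\nu_R}t\le C\mu_F(t).\tag{10}$$

**Lemma 6.** For each integer $p\ge1$, $\mathbb EX_F(t)^p\le C\mu_F(t)^p$. For maximal $v$,
$$\mathbb ED_{F,v}(t)^2\le C\,\Big(t^{-d_v^+}\mu_{F-v}(t)\Big)\Big(t^{-\gamma b_v}\max_{R\ni v}\Sigma_F(R)\Big).\tag{11}$$

*Proof.* A *placement* of $F$ is an embedding into the multigraph of all potential edges $(x,j,y)$, where $y<x\le t$ and $j\in[m]$. Such an edge is present if the $j$th edge of $x$ has head $y$.

Expand $X_F(t)^p$ as a sum over $p$-tuples of placements. The union of a tuple, with stub numbers added, is a placement of one of finitely many patterns. By (4) and $w^{\overline b}w^{\overline{b'}}\le w^{\overline{b+b'}}$, the mean of each term is at most $C$ times the $\omega$-weight of the union.

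Fix the first $p-1$ placements. Let $A\subseteq V$ be the set of vertices that the last placement sends to vertices already used, and let $\bar A$ be the ideal generated by $A$. Adding the last placement, with vertex map $u$, multiplies the $\omega$-weight by at most the second product in (4) with the edges inside $A$ omitted. We claim that, for fixed $A$, these multipliers sum to at most $C\Sigma_F(\bar A)$.

Because $F$ is free, for each $y\in\bar A\setminus A$ we can select an edge $x\to y$ with $x\in\bar A$. In every factor except those of the selected edges, replace $u_z$ by 1 for all $z\in\bar A$. This does not decrease any factor. The sum of the product of these factors over $u|_{V\setminus\bar A}$ is then at most $\Sigma_F(\bar A)$.

Next sum the selected factors over $u_y$ for $y\in\bar A\setminus A$, taking minimal vertices first and using
$$\sum_{u_y<u_x}u_x^{-\chi}u_y^{-\gamma}\le1/\chi .$$
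There are boundedly many choices for $u|_A$ and for the edge labels. This proves the claim, and the moment bound follows from (10) by induction on $p$.

For (11), take $p=2$ and require $v\mapsto t$ in both placements. When $u_v=t$ we have $\omega_F(u)=t^{-d_v^+}\omega_{F-v}(u)$, so the first placement gives the first factor. For the second placement, $v\in A$. The replacement above changed $(t/u_v)^{\gamma b_v}=1$ into $t^{\gamma b_v}$, so we may divide by this amount. ∎

We next expand the increments of $X_F$. For a nonzero integer vector $0\le i\le b$, form $F^i$ by adding a new vertex $o$ with $i_x$ edges $o\to x$ and removing $i_x$ stubs at each $x$. Write $F^x$ when $i$ is the unit vector at $x$. Vandermonde's identity
$$(w-r)^{\overline b}=\sum_i(-1)^i\binom bi r^{\underline i}\,w^{\overline{b-i}},$$
with $r$ the number of edges received from vertex $t$, gives
$$X_F(t)-X_F(t-1)=\sum_{v\text{ maximal}}D_{F,v}(t)+\sum_{0\ne i\le b}(-1)^{|i|-1}\prod_x\binom{b_x}{i_x}\,D_{F^i,o}(t).\tag{12}$$
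If $i_x\ge1$, then $D_{F^i,o}\le CD_{F^x,o}$, because $r\le m$ and $w\ge m+\delta$. In $F^x$ we have $a_o=\gamma>0$, and the other $a_v$ are unchanged. So $F^x$ has the same optimal ideals and the same $\mu$ as $F$, and $o\notin K^+$.

Up to constants, the two factors in (11) are bounded as follows.

| Position of $v$ | First factor | Second factor |
|---|---|---|
| $v\in K$ | $t^{-1-\varepsilon}\mu_F$ | $\mu_F$ |
| $v\in K^+\setminus K$ | $\mu_F/(t\log t)$ | $\mu_F/\log t$ |
| $v\notin K^+$ | $\mu_F/t$ | $t^{-\varepsilon}\mu_F$ |

In the first row no optimal ideal avoids $v$, and in the third none contains $v$. In the second row, a chain of optimal ideals avoiding $v$ can be lengthened by $K^+$, and a chain of optimal ideals containing $v$ can be lengthened by $K$.

Put $y_F(t)=t^{a(V)-a_*}\log^\nu t$ and $\xi_S(n)=Y_S(n)-\mathbb E_{n-1}Y_S(n)$. The variable $g_{q(V)}(n)\xi_V(n)$ is the increment (12) minus its conditional mean. Hence
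$$\mathbb E\xi_V(n)^2\le \frac{Cy_F(n)^2}{n\log^2n},\qquad\text{and}\qquad \mathbb E\xi_V(n)^2\le \frac{Cy_F(n)^2}{n^{1+\varepsilon}}\ \text{ if }K^+=\emptyset .\tag{13}$$

**Proof of Theorem 2.** Use induction on $|V|$. If $K=V$, almost sure convergence is (9). Otherwise $y_F(t)\uparrow\infty$, and by (5),
$$Y_V(t)=Y_V(2)+\sum_{n=3}^t\xi_V(n)+\sum_{v\text{ maximal}}\ \sum_{n=2}^{t-1}\rho_{V,v}(n)Y_{V-v}(n).$$
By (13), the martingale $\sum_n\xi_V(n)/y_F(n)$ converges almost surely. By Kronecker's lemma, $\sum_{n\le t}\xi_V(n)=o(y_F(t))$.

If $v\in K$, the induction hypothesis shows that the last summand is almost surely $O(n^{a(V)-a_*-1-\varepsilon})$. Its sum is therefore $o(y_F(t))$.

If $v\notin K$, then $F-v$ also has core $K$, and the summand equals
$$(\kappa_vc_{F-v}Z_K+o(1))\,n^{a(V)-a_*-1}\log^{\nu'}n .$$
Here $\nu'\le\nu$, and $\nu'<\nu$ if $a(V)=a_*$. It follows that $Y_V(t)/y_F(t)\to c'Z_K$ almost surely for some constant $c'$. Lemma 6 upgrades almost sure convergence to convergence in every $L^p$, and Theorem 1 then forces $c'=c_F$.

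For unboundedness, note that every assignment of heads to the edges of vertices $3,\dots,t$ has probability at least $t^{-Ct}$. Plant a copy of $F_S$ on the vertices $3,\dots,|S|+2$, and spread all later edges evenly over its vertices. This shows that for nonempty $S$ and large $t$,
$$\mathbb P\big(Y_S(t)\ge ct^{\chi q(S)}\big)\ge t^{-Ct}.\tag{14}$$
If $q(K)>0$, then (9) and (14) show that $Z_K$ is unbounded. If $K\ne\emptyset$ and $q(K)=0$, plant $ct$ disjoint copies of $F_K$ instead. ∎

We record a consequence for use in §4. For maximal $v$ and ideals $R\not\ni v$, let $h(R)=|V|-|E|-1-a(R)$.

**Corollary 7.** We have $\mathbb ED_{F,v}(n)\le n^{\max h+o(1)}$. Suppose that $h(\emptyset)\le\beta$ and $h(R)<\beta$ for all $R\neq\emptyset$. Then $n^{-\beta}\,\mathbb E_{n-1}D_{F,v}(n)$ converges in $L^2$ to a constant. The constant is positive if $F$ is attainable and $h(\emptyset)=\beta$.

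*Proof.* If $F$ is not attainable, then $D_{F,v}=0$. Otherwise Lemma 4 gives $\mathbb E_{n-1}D_{F,v}(n)=(\kappa_v+o(1))n^{-d_v^+}X_{F-v}(n-1)$. Apply Theorem 2 to $F-v$. If $h(\emptyset)=\beta$, its only optimal ideal is $\emptyset$. If $h(\emptyset)<\beta$, the limit is 0. ∎

## 4. Proof of Theorem 3

### 4.1 Which counts concentrate

Suppose some orientation in (3) has $a_*<0$. Then so do all orientations with the largest $\mu_F$, and their cores are nonempty. By Theorem 2, $N_t/\mathbb EN_t$ converges almost surely and in $L^2$ to a nonnegative unbounded variable. Such a variable is neither constant nor normal, which gives the conclusions of the last row.

If instead $a_*=0$ for all orientations, all cores are empty and $N_t/\mathbb EN_t\to1$ almost surely. We use (1) to decide which alternative holds.

- If $H$ has more edges than vertices, then $a(V)<0$.
- If $H$ is unicyclic but not a cycle, orient the cycle acyclically and all other edges towards it. This is attainable because $m\ge2$. The cycle is an ideal with $a<0$.
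- If $H$ is a cycle, then $a(V)=0$, and a proper ideal with $j$ components has $a=j(1-2\gamma)$. So $a_*=0$ exactly when $\tau\ge3$.
- If $H$ is a tree, each component $S$ of an ideal contributes $1-\gamma q(S)$, where $q(S)=2+\sum_{v\in S}(\deg v-2)\le\ell$. Equality holds exactly when $S$ contains no leaf and contains every vertex of degree at least 3. Orienting all edges towards a vertex of $B$ is attainable and makes $B$ an ideal. So $a_*=0$ for all orientations exactly when $\gamma\ell\le1$.

The remaining cases are thus the first five rows. From now on, $\sum_S$ runs over all pairs of an orientation $F$ in (3) and a nonempty ideal $S$ of $F$. By (6),
$$\widetilde N_t:=|\mathrm{Aut}\,H|\,(N_t-\mathbb EN_t)=\sum_{n=3}^td_{n,t},\qquad d_{n,t}=\sum_SP_{S,V}(n,t)\,\xi_S(n).\tag{15}$$
For fixed $t$, the $d_{n,t}$ are martingale differences.

### 4.2 Cycles with $\tau>3$

Here $a(S)>0=a(V)$ for proper nonempty $S$. Lemma 5(b) gives $P_{S,V}(n,t)\le Cn^{-a(S)}$, and (13) applied to $F_S$ gives $\mathbb E\xi_S(n)^2\le Cn^{2a(S)-1-\varepsilon}$. So the proper ideals contribute $O(1)$ in $L^2$ to (15). With $A_n=N_n-N_{n-1}$, we obtain
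$$N_t-\mathbb EN_t=\sum_{n\le t}(A_n-\mathbb E_{n-1}A_n)+O_{L^2}(1).$$
By Corollary 7 with $\beta=-1$, $n\,\mathbb E_{n-1}A_n\to c_0>0$ in $L^2$.

The variable $A_n(A_n-1)$ is a linear combination of terms $D_{\hat F,v}(n)$, where $\hat F$ is a union of two distinct cycles through $v$. Such an $\hat F$ is connected, has minimum degree at least 2, and has more edges than vertices. Thus $h(\emptyset)\le-2$. For nonempty $R\not\ni v$, with complement $W$, the degree condition gives $2|W|\le2e(W)+e(W,R)$. By (2),
$$h(R)\le-1+(\tfrac12-\chi)\,e(W,R)<-1.\tag{16}$$
Hence $\sum_n\mathbb E[A_n(A_n-1)]<\infty$.

Replacing $A_n$ by $\min(A_n,1)$ therefore changes the martingale by $O(1)$ in $L^2$. The new martingale has increments bounded by 1, and its conditional variances sum to $c_0\log t+o(\log t)$ in $L^1$. The central limit theorem applies, and $\operatorname{Var}N_t\sim\mathbb EN_t\sim c_0\log t$.

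### 4.3 Estimates for trees

Let $H$ be a tree with $\eta:=1-\gamma\ell\ge0$; in particular $\chi\ge1/2$. By §4.1, nonempty ideals have $a(S)\ge\eta$. Those with equality have between $|B|$ and $k-\ell$ vertices, so a chain contains at most $\sigma+1$ of them.

We always regard $B$ as an ideal of the orientation towards one of its vertices. Starting from $B$ and adding the inner vertices before the leaves gives a route with exactly $\sigma+1$ such ideals.

Let $j(S)$ be the number of components of $S$, and define
$$\Delta_S(n)=n^{1-j(S)}\big(X_S(n)-X_S(n-1)\big)\ge0,\qquad \Lambda(n,t)=(t/n)^{\gamma\ell}\log^\sigma(et/n).$$
We have $a(V)=1$ and $n^{j(S)-1}/g_{q(S)}(n)\sim n^{a(S)-1}$. So Lemma 5(b) gives
$$d_{n,t}=\sum_S\lambda_S(n,t)\big(\Delta_S(n)-\mathbb E_{n-1}\Delta_S(n)\big),\tag{17}$$
with deterministic coefficients $0\le\lambda_S\le C\Lambda$. Moreover $\lambda_B\ge c\Lambda$ for $t\ge4^kn$.

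**Lemma 8.** Let $\Pi_n$ be a product of $p$ variables $\Delta_{S_i}(n)$, possibly from different orientations. Put
$$h_p=\max\{p\gamma(\ell-1)-\chi,\ p\gamma\ell-2\chi\}.$$
Then $\mathbb E\Pi_n\le n^{\max(0,h_p)+o(1)}$. If $h_p<0$, then $\mathbb E_{n-1}\Pi_n$ converges in $L^2$ to a constant.

*Proof.* Let $J=\sum_i(j(S_i)-1)$. Expand each factor by (12), and group tuples of embeddings according to which vertices and edges coincide. Then expand products of rising factorials in rising factorials of at most the same degree. This writes $n^J\Pi_n$ as a fixed finite linear combination of terms $D_{\hat F,v}(n)$.

The vertices of each $\hat F$ are covered by $p$ forests through $v$, the $i$th being a copy of $F_{S_i}$ or of some $(F_{S_i})^x$. The pattern $\hat F$ contains all their edges, and its stub numbers are at most the sums of theirs. The forests have $p+J$ components in total. Call the $p$ components through $v$ *main*. Each component becomes a subtree of $H$, and so has at most $\ell$ leaves, when its stubs are replaced by pendant edges.

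By Corollary 7, it suffices to show that $h(\emptyset)\le J$, and that $h(R)\le J+h_p$ for nonempty ideals $R\not\ni v$ of $\hat F$.

Call the vertices of $R$ *old* and the others *young*. By (2), $h(R)$ is a sum of scores:

- $+1$ for each young vertex other than $v$;
- $-1$ for each young–young edge;
- $-\chi$ for each young–old edge;
- $+\gamma$ for each stub at an old vertex.

Expose the $p+J$ trees one at a time, with $v$ exposed from the start. Credit each tree with its new vertices, its new edges and all its stubs. The total credit is at least $h(R)$.

Consider a tree $\mathcal T$ and a component $Q$ of its young vertices, joined by $d$ edges to old vertices of $\mathcal T$. If $Q$ contains a previously exposed vertex, root $Q$ there. Each new vertex of $Q$ then has a new parent edge, so $Q$ scores at most 0. Otherwise $Q$ and its incident edges score $1-\chi d$. This is $1$ for $d=0$, is $\gamma$ for $d=1$, and is at most 0 for $d\ge2$.

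Let $l(\mathcal T)$ be the number of stubs at old vertices of $\mathcal T$, plus the number of components $Q\not\ni v$ with $d=1$. These account for distinct leaves, so $l(\mathcal T)\le\ell$. Thus a tree with an old vertex scores at most $\gamma l(\mathcal T)\le\gamma\ell\le1$. An entirely young tree scores at most 1, and at most 0 if it is main.

If all main trees are entirely young, then $h(R)\le J$. If in addition $R\ne\emptyset$, then $h(R)\le J-1+\gamma\ell\le J+h_p$.

Otherwise, among the main trees with an old vertex, expose first one with the largest value $l$ of $l(\mathcal T)$. Its component $Q\ni v$ scores exactly $-\chi d$, with $d\ge1$. Hence $h(R)\le J+p\gamma l-\chi d$. If $d=1$, then $Q$ accounts for a further leaf, so $l\le\ell-1$. Whether $d=1$ or $d\ge2$, we get $h(R)\le J+h_p$. ∎

Note that
$$h_1\le h_2=2\gamma\ell-1-\min(\gamma,1-2\gamma).\tag{18}$$

### 4.4 Trees with $\gamma\ell\le1/2$

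Let $s_t^2=\sum_{n\le t}\Lambda(n,t)^2$. This has order $t$ if $\gamma\ell<1/2$, and order $t\log^{2\sigma+1}t$ if $\gamma\ell=1/2$.

*Conditional variance.* By (18) and Lemma 8, the conditional means and covariances of the $\Delta_S(n)$ converge in $L^1$ to constants. Put $\mathcal V_t=\sum_n\mathbb E_{n-1}d_{n,t}^2$. By (17), $\mathbb E\mathcal V_t\le Cs_t^2$, and for some sequence $\varepsilon_n\to0$,
$$\mathbb E|\mathcal V_t-\mathbb E\mathcal V_t|\le\sum_{n\le t}\varepsilon_n\Lambda(n,t)^2=o(s_t^2).$$
The last step uses $\Lambda(n,t)=o(s_t)$ for fixed $n$.

*Lower bound on the variance.* We first show that for every $M$,
$$\liminf_n\mathbb P(\Delta_B(n)\ge M)>0.\tag{19}$$
The pattern $F_B$ has $\ell\ge2$ stubs. Choose two, at vertices $x$ and $y$, which may coincide. Form a tree without stubs from $B$ by adding $M'$ leaves pointing to $x$ and one leaf $o$ pointing to $y$. Let $Q_n$ count its embeddings with $o\mapsto n$ and all vertices in $[n/2,n]$.

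In this range every edge factor in (4) has order $1/n$. So $\mathbb EQ_n\ge c$. Also $\mathbb EQ_n^2\le C$, because the union of two such placements is connected and contains $n$. Thus $\mathbb P(Q_n>0)\ge c$, where $c$ depends on $M'$.

On this event some embedding of $F_B$ has $w_x(n-1)\ge M'$, and its $w_y$ increases at time $n$. Its weight is a product of $\ell$ linear factors, each at least $m+\delta$. So this weight increases by at least $(m+\delta)^{\ell-2}M'$, which proves (19).

With probability tending to 1, all $\mathbb E_{n-1}\Delta_S(n)$ lie below a fixed constant. On that event, (17) gives $d_{n,t}\ge\Lambda(n,t)(c\Delta_B(n)-C)$ for $t\ge4^kn$. By (19) with $M$ large, $\mathbb Ed_{n,t}^2\ge c\Lambda(n,t)^2$ for $n_0\le n\le t/4^k$. Hence $\operatorname{Var}\widetilde N_t=\mathbb E\mathcal V_t$ has order $s_t^2$.

*Fourth moments.* Since $\gamma\le1/4$, we have $h_4\le\max(1-3\gamma,2\gamma)<1$. By Lemma 8,
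$$\sum_{n\le t}\mathbb Ed_{n,t}^4\le C\sum_{n\le t}\Lambda(n,t)^4n^{1-\varepsilon}.$$
If $\gamma\ell=1/2$, this is $O(t^2\log^{4\sigma}t)$. If $\gamma\ell<1/2$, then $\Lambda^4\le C(t/n)^{2-\varepsilon'}$ for some $\varepsilon'\in(0,\varepsilon)$, and the sum is $O(t^{2-\varepsilon'})$. In both cases it is $o(s_t^4)$, so the central limit theorem applies.

### 4.5 Convergence in $L^2$ in the remaining cases

*Trees with $1/2<\gamma\ell\le1$ and $\gamma<1/2$.* Put $s_t=t^{\gamma\ell}\log^\sigma t$. By Lemma 5, the limits $p_S(n)=\lim_tP_{S,V}(n,t)/s_t$ exist and satisfy $0\le p_S(n)\le Cn^{\eta-a(S)}$. Also $p_B(n)\ge c>0$, by Lemma 5(a) with $s_*=0$.

By (17), (18) and Lemma 8, uniformly in $t\ge n$,
$$\mathbb Ed_{n,t}^2/s_t^2\le n^{-2\gamma\ell+\max(0,h_2)+o(1)}\le Cn^{-1-\varepsilon}.$$
By orthogonality and dominated convergence,
$$\widetilde N_t/s_t\longrightarrow U:=\sum_{n\ge3}\sum_Sp_S(n)\xi_S(n)\quad\text{in }L^2 .$$
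Theorem 1 gives $\mathbb EY_S(n)\le n^{a(S)+o(1)}$. Together with (6), this yields
$$\mathbb E_nU=\sum_Sp_S(n)\big(Y_S(n)-\mathbb EY_S(n)\big)\ge cY_B(n)-n^{\eta+o(1)}.\tag{20}$$

*Paths and cycles with $\gamma=1/2$.* These are the only cases left. Let $I$ be the set of vertices of degree 2. Then $a_v=0$ on $I$, and $a_v=1/2$ at leaves. Put $s_t=t^{a(V)}\log^{|I|-1}t$, which agrees with the table. For a nonempty ideal $S$, let $i=|S\cap I|$ and $f=|S|-e(S)$. Lemma 5(b) gives
$$P_{S,V}(n,t)\le Ct^{a(V)-a(S)}\log^{|I|-i}t .$$

Apply (10) and (11) to $F_S$ and a maximal vertex $v$ of $S$. Up to constants, the two factors in (11) are at most
$$n^{f-1}\log^{|(S-v)\cap I|}n\qquad\text{and}\qquad \max_{R\ni v}\ n^{f-a(R)-b_v^S/2}\log^{|(S\setminus R)\cap I|}n .$$
If $b_v^S\ge1$, or if the ideal generated by $v$ contains a leaf of $H$, the product is at most $n^{2f-3/2+o(1)}$. The same bound holds for the terms $(F_S)^x$ arising from (12), since $a_o=1/2$.

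Otherwise $v\in I$ has no in-edge in $F$, so it has two distinct out-neighbours, both in $I$. Then $|R\cap I|\ge3$ for every ideal $R\ni v$, and the product is at most $n^{2f-1}\log^{2i-4}n$. Dividing by $g_{q(S)}(n)^2$, we conclude that
$$\frac{\mathbb E\big[(P_{S,V}(n,t)\xi_S(n))^2\big]}{s_t^2}\le C\,(\log t)^{2-2i}\Big(\frac nt\Big)^{2a(S)}\Big(n^{-4/3}+\mathbf 1_{\{i\ge3\}}\frac{\log^{2i-4}n}{n}\Big).$$

The sum of this bound over $n\le t$ tends to 0 unless $a(S)=0$ and $i=1$. In that case $S$ is a single vertex with two stubs, and the bound is $Cn^{-4/3}$. All such $S$ give the same process
$$Y_B(n)=g_2(n)^{-1}\sum_xw_x(n)^{\overline2};$$
we use this notation for cycles too. By Lemma 5(a), $P_{S,V}(n,t)/s_t$ tends to a constant independent of $n$, which is positive for at least one such $S$. Therefore
$$\widetilde N_t/s_t\longrightarrow U:=c\sum_{n\ge3}\xi_B(n)=c\lim_n\big(Y_B(n)-\mathbb EY_B(n)\big)\quad\text{in }L^2 .$$
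Since $\mathbb EY_B(n)=O(\log n)$, the lower bound in (20) holds again, with $\eta=0$. In particular, at $\tau=3$ all paths and cycles have the same standardized limit.

### 4.6 These limits are not normal

In both cases of §4.5 we have $\eta<1/2$ and $\chi q(B)\ge1$. By (14) and (20), $\mathbb P(\mathbb E_nU\ge cn)\ge n^{-Cn}$ for large $n$. By Jensen's inequality, for every $r>0$,
$$\mathbb Ee^{rU^2}\ge\mathbb Ee^{r(\mathbb E_nU)^2}\ge n^{-Cn}e^{rc^2n^2}\longrightarrow\infty .$$
So $U$ is neither constant nor normal, and $\operatorname{Var}\widetilde N_t\sim\operatorname{Var}(U)\,s_t^2$. This completes the proof of Theorem 3. ∎

## 5. Consequences and examples

**Cliques.** Let $4\le k\le m+1$. For the $k$-clique, an ideal omitting $j$ vertices has value $j-\binom j2-\chi j(k-j)$ in (2). This is maximized only at $j=0$ or $j=1$. Put $\alpha=1-\chi(k-1)$ and
$$Z=\sum_{\mathcal Q}\ \prod_{x\in\mathcal Q}\zeta_x,$$
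where $\mathcal Q$ runs over the copies of the $(k-1)$-clique in $G_\infty$. Almost surely and in every $L^p$:

- if $\alpha>0$, then $N_t/t^\alpha\to m^{\underline{k-1}}\theta^{1-k}Z/\alpha$;
- if $\alpha=0$, then $N_t/\log t\to m^{\underline{k-1}}\theta^{1-k}Z$;
- if $\alpha<0$, then $N_t$ increases to a finite limit.

**Triangles.** For $\delta=0$, Theorem 1 gives the constant $m(m^2-1)/48$ of [3]. Otherwise it gives
$$\mathbb EN_t\sim\frac{m^2(m-1)(m+\delta)^2(m+\delta+1)}{\theta\,\delta^2}\log t\qquad(\delta>0),$$
$$\mathbb EN_t\sim\frac{m^2(m-1)(m+\delta)^2(m+\delta+1)}{\theta^2|\delta|}\Big(\frac1{g_2(2)}+\sum_{n\ge2}\frac1{g_2(n)}\Big)t^{|\delta|/\theta}\log t\qquad(\delta<0).$$
These correct the constants stated in the 2018 arXiv version of [9]. There a factor $m+\delta$ is dropped, and for $\delta<0$ the convergent series is replaced by an integral.

**Induced subgraphs.** Let $F$ be free, attainable and without stubs. Let $X_F^{\rm ind}$ count the embeddings whose image spans no further edge, and let $Z_K^{\rm ind}$ be the series $Z_K$ restricted in the same way. Then
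$$X_F^{\rm ind}(t)/\mu_F(t)\to c_FZ_K^{\rm ind}\quad\text{almost surely and in every }L^p,\qquad \mathbb EZ_K^{\rm ind}>0 .$$

To prove this, use inclusion–exclusion to write $X_F^{\rm ind}$ as a finite linear combination of counts $X_{F+D}$, where $D$ is a multiset of added edges. Every ideal $S$ of $F+D$ is an ideal of $F$. Adding $D$ leaves the quantity (2) unchanged if $D$ lies inside $S$, and strictly decreases it otherwise.

If $D$ lies inside $K$, it follows that $F+D$ has the same core, the same $\mu$ and the same constant as $F$. If not, then $\mu_{F+D}=O(\mu_F/\log t)$. Now apply Theorem 2 and undo the inclusion–exclusion inside $K$. Positivity follows by planting $F_K$ with all spare edges sent to vertex 1.

Thus induced copies have the same scale and the same core as ordinary copies, which answers the last question of [9].

**Freeness is needed in Theorem 2.** Let $m\ge2$ and $\delta>0$. Consider the totally ordered graph on $1<\dots<j+4$ in which $1,2,3$ form a triangle, the next $j$ vertices are joined to 1, and the last vertex is joined to 1 and 2. The ideal $\{1,2,3\}$ shows that $\mathbb EX_F(t)\ge ct^{j\gamma+1-2\chi}$. This exponent is arbitrarily large when $j$ is large.

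However, the vertices $1,2,3,j+4$ span a connected graph with minimum degree 2 and more edges than vertices. By the calculation in (16), $G_\infty$ almost surely contains only finitely many copies of it. Each copy extends to $F$ in finitely many ways, because the $j$ leaves must be older than the last vertex. So $X_F(t)$ is almost surely bounded, although its mean grows polynomially.
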